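\documentclass[12pt]{article}
\usepackage{amsmath}

\def\qed{{\hfill\rule{1.2ex}{1.2ex}}}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newenvironment{Proof}{\noindent{\bf Proof:}}{\qed\medskip}

\def\C{{\bf C}}
\def\R{{\bf R}}
\def\Q{{\bf Q}}
\def\Z{{\bf Z}}
\def\Id{{\rm Id}}
\def\lk{{\rm lk}}
\def\Tube{{\rm Tube}_{\epsilon,\delta}}

\title{Strong invertibility of monodromy by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of A'Campo states that the rational homological monodromy of an
isolated complex hypersurface singularity is conjugate to its inverse by an
involution. His proof rests on the monodromy theorem. We give a short proof
that uses only Poincar\'e--Lefschetz duality and the invariant factors of a
matrix. It works over every field, and for every orientation preserving
diffeomorphism of a compact oriented manifold that fixes the boundary
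pointwise. We add short proofs of A'Campo's results on complex conjugation
for real equations and for divides.
\end{abstract}

\noindent
{\bf Introduction.}
Consider a polynomial $f:\C^{n+1}\to\C$ that vanishes at the origin and has
there an isolated critical point. Choose a Milnor ball $B_\epsilon$ and
$0<\delta\ll\epsilon$. The Milnor fiber $F:=B_\epsilon\cap f^{-1}(\delta)$ is
a compact oriented manifold with boundary. Transport along the circle
$|f|=\delta$ gives the monodromy diffeomorphism $T:F\to F$, which preserves
the orientation and is the identity on $\partial F$.

Following [AC1], we call an automorphism $A$ of a vector space
{\it strongly invertible} if there is a linear map $b$ with
$$
b^2=\Id,\qquad bAb=A^{-1}.
$$
Then $A=(Ab)b$ is a product of two involutions. Over $\Q$, on a nonzero space,
$b$ can be taken of order exactly two, since $b$ may be replaced by $-b$.

Theorem 1 of [AC1] asserts that the action of $T$ on $\bigoplus_kH_k(F,\Q)$ is
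strongly invertible, whether or not $f$ is real. The case of homology with
real coefficients is attributed there to Schulze. The proof in [AC1] invokes
the monodromy theorem, according to which the eigenvalues of $T_*$ are roots
of unity, and then verifies the relations for $b$ by a computation in cyclic
bases. The monodromy theorem is deep: its proofs use resolution of
singularities, or the Gauss--Manin connection and a transcendence theorem [B],
or an induction with polar curves [L\^e]. The proof below needs neither this
theorem nor the computation.

Let $K$ be a field and put $\Lambda:=K[t,t^{-1}]$. The ring $\Lambda$ has the
involution $p(t)\mapsto\bar p(t):=p(t^{-1})$. An automorphism $A$ of a finite
dimensional $K$-vector space $V$ makes $V$ a $\Lambda$-module, on which $t$
acts as $A$. By the rational canonical form,
$$
V\cong\Lambda/I_1\oplus\cdots\oplus\Lambda/I_r
$$
for a unique chain $I_1\subset\cdots\subset I_r$ of nonzero proper ideals.
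These {\it invariant ideals} are generated by the invariant factors of $A$.
The transpose $A^t$ has the same invariant ideals as $A$, because these are
determined by the minors of $t\,\Id-A$. The invariant ideals of $A^{-1}$ are
the $\bar I_j$, as one sees by exchanging $t$ and $t^{-1}$.

\begin{Lemma}
If $A$ is unipotent, or if $A$ preserves a nondegenerate bilinear form, then
$A$ is strongly invertible.
\end{Lemma}

\begin{Proof}
In both cases $\bar I_j=I_j$ for all $j$. In the first case, $I_j$ is a power
of the ideal $(t-1)=(t^{-1}-1)$. In the second case, $A^tQA=Q$ for an
invertible matrix $Q$, so $A^{-1}$ is similar to $A^t$, and their invariant
ideals $\bar I_j$ and $I_j$ agree.

Hence $p\mapsto\bar p$ descends to each summand $\Lambda/I_j$ and defines a
linear involution $b$ of $V$. The identity $\overline{tp}=t^{-1}\bar p$ says
that $bA=A^{-1}b$.
\end{Proof}

\begin{Th}
Let $T$ be an orientation preserving diffeomorphism of a compact oriented
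manifold $F$, equal to the identity on $\partial F$. For every field $K$, the
action of $T$ on $E:=\bigoplus_kH_k(F,K)$ is strongly invertible. In
particular, this holds for the rational homological monodromy of an isolated
complex hypersurface singularity.
\end{Th}

\begin{Proof}
Put $A:=T_*$ and $m:=\dim E$. We have the $A$-invariant decomposition
$$
E=U\oplus V,\qquad U:={\rm Ker}\,(A-\Id)^m,\qquad V:={\rm Im}\,(A-\Id)^m.
$$
On $U$ the map $A$ is unipotent. Since $A$ preserves the intersection form
$\langle\ ,\ \rangle$ of $E$, it suffices by Lemma 1 to show that this form is
nondegenerate on $V$.

The space $V$ is orthogonal to $U$, because for $x\in E$ and $u\in U$
$$
\langle (A-\Id)^mx,u\rangle=\langle x,(A^{-1}-\Id)^mu\rangle=0.
$$
So a class $v\in V$ that is orthogonal to $V$ is orthogonal to all of $E$. By
Poincar\'e--Lefschetz duality its image in $H_*(F,\partial F;K)$ is zero. Thus
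$v$ is represented by a cycle in $\partial F$, and $T$ fixes this cycle.
Therefore $v\in U\cap V=0$.
\end{Proof}

This completes the proof of A'Campo's theorem. We make three remarks on its
scope.

\smallskip
- For a Milnor fiber, $b$ can be chosen to preserve degrees. The proof applies
word for word to $E=H_n(F,K)$, and the reduced homology of $F$ vanishes in the
other degrees [M, Theorem 6.5].

- The critical point is isolated throughout [AC1], as it is here. For a
non-isolated critical point the statement over $\Q$ remains true, but we do
not know how to avoid the monodromy theorem there. That theorem [L\^e] shows
that in each degree the $I_j$ are generated by products of cyclotomic
polynomials. So $\bar I_j=I_j$, and the last paragraph of the proof of Lemma 1
applies.

- The question of [AC1] on strong invertibility over $\Z$ is not decided here.
Theorem 1 shows that, for isolated singularities, no obstruction is visible
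with coefficients in a field.

\smallskip
The ingredients of the proof are classical. That duality makes invariant
factors reciprocal is familiar from the Alexander invariants of knots, see
Levine [Lev]. Wonenburger [W] and Djokovi\'c [D] proved that a matrix similar
to its inverse is a product of two involutions. Lemma 1 is a consequence of
their theorem, and we have included its proof so that nothing is left to a
citation. For isometries of symmetric and alternating forms there are finer
results in [W]. For singularities one could also combine the nondegeneracy of
the Seifert form and its relation to $T_*$ with Gow's theorem [Go] that an
invertible matrix is congruent to its transpose by an involution. That route
needs more topology and a stronger theorem of linear algebra. The point of the
present note is that the boundary condition on $T$ already suffices, so that
no further property of the singularity enters.

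The two sections below are independent of Theorem 1 and concern the results of
[AC1] on complex conjugation. Their proofs are variants of known arguments. In
Section {\bf 1} we write down, for real $f$, a monodromy vector field that
conjugation reverses. The resulting factorization of the monodromy is due in
homology to Gusein-Zade [G-Z]. It was obtained for homeomorphisms by McCrory
and Parusi\'nski [M-P], and relative to the boundary, by averaging, in [AC1].

In Section {\bf 2} we obtain the matrix of conjugation for a divide
[AC1, Theorem 2], see also [AC-P], without computing any entry off the
diagonal. The device of a matrix that is both upper and lower triangular comes
from the treatment of real morsifications by Ebeling and Gusein-Zade
[E-G, Section 3], which builds on [G-Z].

\bigskip
\noindent
{\bf 1. Real equations.}
Put $\Tube:=\{p\in B_\epsilon\mid |f(p)|\le\delta\}$. A {\it monodromy vector
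field} is a smooth vector field $X$ on $\Tube\setminus\{0\}$ with
$df(X)=2\pi if$, which is tangent to $\partial B_\epsilon$, and whose
trajectories in $\partial B_\epsilon$ have period $1$ and bound there disks
transversal to the levels of $f$. Its flow at time $1$ restricts to a
monodromy diffeomorphism of $F$.

Unlike [AC1], we exclude the origin. This has no effect on $F$, and in general
it is necessary. If $X$ were smooth at $0$, the holomorphic part of the Taylor
series of $df(X)=2\pi if$ would put $f$ in its Jacobian ideal, which fails for
instance for $x^5+x^2y^2+y^5$.

Suppose that $f$ has real coefficients. Let $c$ be complex conjugation, and
let $c_F$ be its restriction to $F$.

\begin{Th}
There is a monodromy vector field $Y$ with $c_*Y=-Y$. Its monodromy $T$
satisfies $c_FTc_F=T^{-1}$, and so is the product of the involutions $Tc_F$
and $c_F$.
\end{Th}

\begin{Proof}
Let $W_p$ be the shortest vector with $df_p(W_p)=2\pi if(p)$. The field $W$ is
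smooth away from $0$. Since $c$ is an isometry and $f\circ c=\bar f$, we have
$c_*W=-W$.

Put $R:=\{p\in\Tube\mid\|p\|\ge\epsilon/2\}$ and $R_0:=R\cap f^{-1}(0)$. For
$p\in R$, let $\rho(p)$ be the point nearest to $p$ among the points of $R_0$
of norm $\|p\|$. Along the compact set $R_0$ the restrictions of $f$ to the
spheres about $0$ are submersions. So, for small $\delta$, the tubular
neighborhood theorem and the inverse function theorem show that $\rho$ is well
defined and that
$$
(\rho,f):R\to R_0\times\{w\in\C\mid |w|\le\delta\}
$$
is a diffeomorphism. In these coordinates $c(q,w)=(c(q),\bar w)$. Hence $c$
reverses the generator $Z$ of the rotations $(q,w)\mapsto(q,e^{2\pi is}w)$.
These rotations preserve the norm, and their orbits bound disks in the second
factor.

Let $\chi$ be a smooth function of $\|p\|$ that is $0$ for
$\|p\|\le2\epsilon/3$ and $1$ near $\partial B_\epsilon$. Then
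$Y:=\chi Z+(1-\chi)W$ is a monodromy vector field with $c_*Y=-Y$. Thus $c$
conjugates the flow of $Y$ at time $1$ to the flow at time $-1$.
\end{Proof}

\bigskip
\noindent
{\bf 2. Complex conjugation for divides.}
We first recall from [AC2] and [AC1, Section 1] the data in terms of which the
result is stated. Let $P$ be a connected divide in the unit disk $D$. Let
$g:D\to\R$ be an adapted Morse function. Its zero set is $P$, and its critical
points are a saddle at each double point and one extremum in each interior
region. Denote by $\mu_+,\mu_0,\mu_-$ the numbers of maxima, saddles and
minima. On
$$
S^3:=\{(x,u)\in T\R^2\mid\|x\|^2+\|u\|^2=1\}
$$
we have the projection $\pi(x,u):=x$ and the conjugation $c(x,u):=(x,-u)$. The
complement of the link of $P$ is fibered by the argument of
$$
\theta(x,u):=g(x)+i\eta\,dg_x(u)
-\tfrac12\eta^2\kappa(x)\,{\rm Hess}_x(g)(u,u),
$$
where $\eta>0$ is small and $\kappa$ is a cut-off function. Now let $F$ be the
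fiber over $1$. Its projection lies in $\{g\ge0\}$. Since
$\theta\circ c=\bar\theta$, the involution $c$ preserves $F$ and exchanges its
two sides.

Each critical point of $g$ has a vanishing cycle on $F$, of the following
shape.

\smallskip
- For a maximum $M$, the cycle $\delta_M$ is the circle $\pi^{-1}(M)$.

- For a saddle $z$, the two ascending gradient lines form a path $e_z$, whose
ends are maxima or points of $\partial D$. The cycle $\delta_z$ runs along a
lift of $e_z$ and returns along the image of this lift under $c$. It is closed
up inside the fibers of $\pi$ over the two ends. The fiber over a point of
$\partial D$ is a single point.

- For a minimum $m$, the cycle $\delta_m$ projects to the counterclockwise
boundary of a cell that contains $m$ and no other minimum.

\smallskip
\noindent
Listed in this order and oriented as in [AC1], the cycles form a basis
$(\delta_i)$ of $H_1(F,\Z)=E_+\oplus E_0\oplus E_-$. In this basis the matrix
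$S$ of the Seifert form is upper triangular with diagonal entries $1$, and the
monodromy is $T_*=(S^t)^{-1}S$, see [AC2]. We shall not need the entries of
$S$ above the diagonal.

\begin{Th}
Put $J:={\rm diag}(\Id_{\mu_+},-\Id_{\mu_0},\Id_{\mu_-})$. The matrix $C$ of
the action of $c$ on $H_1(F,\Z)$ satisfies
$$
C=JS,\qquad T_*C=JS^t,\qquad {\rm Trace}(C)=\mu_+-\mu_0+\mu_-.
$$
\end{Th}

\begin{Proof}
We first show that $C$ is upper triangular with diagonal $J$. The map $c$
turns each circle $\delta_M$ by a half turn, so $c_*\delta_M=\delta_M$. In the
cycle $\delta_z+c(\delta_z)$ each of the two lifts of $e_z$ is traversed once
in each direction. What remains lies over the ends of $e_z$, so
$c_*\delta_z\in-\delta_z+E_+$. Finally, the coefficient of $\delta_m$ in any
class $a$ is the winding number of $\pi(a)$ about $m$, as one checks on the
three kinds of basis vectors. Since $\pi\circ c=\pi$, these coefficients are
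preserved by $c_*$. So $c_*\delta_m\in\delta_m+E_++E_0$.

Next we show that $SC$ is symmetric. Write $a^\pm$ for the push-offs of a
cycle $a$ to the two sides of $F$, so that the Seifert form is $\lk(a,b^+)$.
The involution $c$ preserves the orientation of $S^3$ and exchanges the sides
of $F$. Hence
$$
\lk(a,(cb)^+)=\lk(ca,b^-)=\lk((ca)^+,b)=\lk(b,(ca)^+).
$$

The matrix $SC$ is therefore symmetric and upper triangular with diagonal $J$,
that is, $SC=J$. As $C^2=J^2=\Id$, we get $C=JS$, and with it the trace.
Transposing $SJS=J$ gives $T_*C=(S^t)^{-1}J=JS^t$.
\end{Proof}

The three diagonal blocks of $S$ are unipotent, and $C^2=\Id$ makes them
involutions, so they are identity matrices. We recover the formulas of [AC1]
in block form:
$$
S=\begin{pmatrix}\Id&A&G\\0&\Id&B\\0&0&\Id\end{pmatrix},\qquad
C=\begin{pmatrix}\Id&A&G\\0&-\Id&-B\\0&0&\Id\end{pmatrix}.
$$
The upper right block of $C^2=\Id$ is the relation $2G=AB$.

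\bigskip
\noindent
{\bf References.}

\noindent
[AC1]
Norbert A'Campo,
{\it Monodromy of real isolated singularities},
Topology {\bf 42} (2003), 1229--1240; arXiv:math/0301006.

\noindent
[AC2]
Norbert A'Campo,
{\it Generic immersions of curves, knots, monodromy and gordian number},
Publ. Math. I.H.E.S. {\bf 88} (1998), 151--169.

\noindent
[AC-P]
Norbert A'Campo and Pablo Portilla Cuadrado,
{\it Plane curve singularities via divides},
arXiv:2503.10424 (2025).

\noindent
[B]
Egbert Brieskorn,
{\it Die Monodromie der isolierten Singularit\"aten von Hyperfl\"achen},
Manuscripta Math. {\bf 2} (1970), 103--161.

\noindent
[D]
D. \v Z. Djokovi\'c,
{\it Product of two involutions},
Arch. Math. {\bf 18} (1967), 582--584.

\noindent
[E-G]
W. Ebeling and S. M. Gusein-Zade,
{\it On the index of a vector field at an isolated singularity},
The Arnoldfest, Fields Inst. Commun. {\bf 24} (1999), 141--152;
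arXiv:alg-geom/9710008.

\noindent
[Go]
R. Gow,
{\it The equivalence of an invertible matrix to its transpose},
Linear and Multilinear Algebra {\bf 8} (1980), 329--336.

\noindent
[G-Z]
S. M. Gusein-Zade,
{\it Index of a singular point of a gradient vector field},
Funct. Anal. Appl. {\bf 18} (1984), 6--10.

\noindent
[L\^e]
L\^e D\~ung Tr\'ang,
{\it The geometry of the monodromy theorem},
in: C. P. Ramanujam, a tribute, Springer, 1978, 157--173.

\noindent
[Lev]
J. Levine,
{\it Polynomial invariants of knots of codimension two},
Ann. of Math. {\bf 84} (1966), 537--554.

\noindent
[M-P]
Clint McCrory and Adam Parusi\'nski,
{\it Complex monodromy and the topology of real algebraic sets},
Compositio Math. {\bf 106} (1997), 211--233; arXiv:alg-geom/9407011.

\noindent
[M]
J. Milnor,
{\it Singular points of complex hypersurfaces},
Ann. of Math. Studies {\bf 61}, Princeton University Press, 1968.

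\noindent
[W]
Mar\'{\i}a J. Wonenburger,
{\it Transformations which are products of two involutions},
J. Math. Mech. {\bf 16} (1966), 327--338.

\end{document}
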